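\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}

\title[The master equation at a turning point of arbitrary order]{Analogue Hawking Effect: the master equation at a turning point of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fourth order master equation for analogue Hawking radiation without requiring the horizon to be a smooth simple turning point. The coefficient which defines the horizon may vanish as $\pm a_\pm|x|^m$, with any real $m>0$ and with different constants on the two sides. We prove that, for weak dispersion, the spectrum converges to a grey-body factor times a universal near-horizon spectrum. The proof covers fluids, with either sign of the dispersion, and dielectric media. For $m=1$ the near-horizon spectrum is found in closed form. It is Planckian if and only if the two one-sided surface gravities coincide. Otherwise it depends on the sign of the dispersion even as the dispersion vanishes, and its tail has three times the Hawking temperature of one side. For every $m$ the low frequency temperature is computed exactly. The amplitude of the fourth mode is also determined, and in dielectrics it gives a Fresnel grey-body factor.
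\end{abstract}

\maketitle

\section{Introduction}

The robustness of the Hawking effect against short distance dispersion has been investigated analytically by many authors, see e.g.~\cite{brout,corley,unruh-s,cpf,leonhardt,thick,linder,delporro}. Belgiorno, Cacciatori and Vigan\`o~\cite{bcv} showed that fluids and dielectrics obey one master equation of Orr--Sommerfeld type. By matched asymptotic expansions they obtained thermality at leading order in the dispersion. The amplitude $h$ of the fourth mode was left open by the matching, and was then inferred from the effective geometry. The method has since been refined and applied to subcritical flows~\cite{bct,sub}, and exact solutions are known for some special profiles~\cite{philbin,tbc}. For a general transcritical profile these derivations expand the background in a Taylor series at the horizon, with a nonzero linear term. They do not apply when the surface gravity is zero, infinite, or different on the two sides.

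In this paper we treat all these cases together with the regular one. The horizon is a zero of arbitrary real order $m>0$, and the background has just one integrable derivative. Our results are the following.
(1) The matching is proved. At frequencies of order $\epsilon^{2(m-1)/(m+2)}$, where $\epsilon$ is the dispersive length, the spectrum converges to a grey-body factor times a function which depends only on the leading behaviour at the horizon (Theorem~\ref{th:main}).
(2) The fourth mode is determined: $h$ vanishes in the limit, and the backward wave is generated entirely outside the horizon.
(3) For a horizon with one-sided surface gravities $\kappa_\pm$ the whole limiting spectrum is expressed through Gamma functions (Theorem~\ref{th:corner}). The thermal law of~\cite{bcv} is the case $\kappa_+=\kappa_-$. In every other case thermality fails, and subluminal and superluminal media radiate differently however weak the dispersion is.
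(4) For all $m$ we obtain the low frequency temperature (Theorem~\ref{th:low}). In particular, a horizon at an inflection point has zero surface gravity but a temperature proportional to $\epsilon^{4/5}$.
(5) For dielectrics the grey-body factor is not $1$, the value found in~\cite{bcv} in the eikonal approximation. At zero frequency it is the Fresnel coefficient between the horizon and infinity.

The closest earlier results are these. Finazzi and Parentani~\cite{fp} found numerically that the temperature is approximately an average of the flow gradient over a broadened horizon, see also~\cite{thick}. Our formulas make this exact for the profiles at hand. Coutant and Weinfurtner~\cite{cw-kdv} took the linear Korteweg--de Vries equation as a model. They noted its symmetry between subluminal and superluminal media, and expressed the low frequency temperature through the zero frequency solution. We use both ideas. Local mode amplitudes were used for subcritical flows in~\cite{cw-sub}, and the Laplace contours are those of Corley~\cite{corley}.

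\section{The master equation: a first order Hamiltonian system}

We consider fields proportional to $e^{-i\omega t}$, with $\omega>0$, and put $D\coloneqq-i\,d/dx$. In order not to differentiate the background, we write the master equation as a system for $Y=(y_0,y_1,y_2,y_3)^T$:
\begin{equation}\label{master}
\cJ DY=HY,\qquad
\cJ=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix},\quad
H=\begin{pmatrix}-\omega^2r&\omega q&0&0\\ \omega q&p&\omega b_1&1\\ 0&\omega b_1&\sigma\epsilon^{-2}&0\\ 0&1&0&-b_2\end{pmatrix}.
\end{equation}
Here $\sigma=+1$ in the subluminal case and $\sigma=-1$ in the superluminal one, and $b_1\in\mathbb R$, $b_2\ge0$ are constants. For $b_1=b_2=0$ the function $\varphi=y_0$ satisfies
\begin{equation}\label{orso}
\sigma\epsilon^2\varphi''''+(p\varphi')'+i\omega\bigl[q\varphi'+(q\varphi)'\bigr]+\omega^2r\varphi=0,
\end{equation}
which is the equation of~\cite{bcv} in self-adjoint form. The constants $b_1,b_2$ are needed for dielectrics, see section~\ref{sec:die}. Since $H$ is real and symmetric, the current $J=-Y^\dagger\cJ Y$ is conserved, and so is $Y_1^\dagger\cJ Y_2$ for any two solutions. We define
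\begin{equation}
g\coloneqq1+b_2p,\qquad Z\coloneqq\sqrt{(q^2+pr)/g},
\end{equation}
and we call $Z$ the impedance. The background does not depend on $\epsilon$, and we make two assumptions on it.
\begin{itemize}
\item[(A)] The real functions $p,q,r$ are absolutely continuous, with derivatives in $L^1(\mathbb R)$. The functions $-q$, $r$, $g$, $Z^2$ have positive lower bounds.
\item[(B)] The only turning point (TP) is $x=0$. More precisely, $p$ has the sign of $x$, $|p|$ has a positive lower bound for $|x|\ge1$, and
\begin{equation}\label{tp}
p(x)=\operatorname{sign}(x)\,|x|^m a(x),\qquad |x|\le1 .
\end{equation}
Here $m>0$, and $a$ is positive and absolutely continuous on $[-1,0]$ and on $[0,1]$ separately, with $a_\pm\coloneqq a(0^\pm)>0$.
\end{itemize}
The external region is $x>0$, and we write $q_0\coloneqq q(0)$. For $m=1$ the one-sided surface gravities are
\begin{equation}
\kappa_\pm\coloneqq\frac{a_\pm}{2|q_0|}.
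\end{equation}
The situation of~\cite{bcv} is $m=1$ with $a$ analytic.

\section{WKB approximation}

\subsection{Equations for the amplitudes}
Let $k_j(x)$ be the roots of $\det(H-k\cJ)=0$. Where they are simple, we normalize the eigenvectors by $E_j^T\cJ E_l=s_j\delta_{jl}$, with constant signs $s_j$, and we expand $Y=\sum_jA_jE_j$. The normalization gives $E_j^T\cJ E_j'=0$. Differentiation of $(H-k_l\cJ)E_l=0$ gives $E_j^TH'E_l+(k_j-k_l)E_j^T\cJ E_l'=0$ for $j\ne l$. Therefore~\eqref{master} is equivalent to
\begin{equation}\label{modes}
A_j'=ik_jA_j+\sum_{l\ne j}C_{jl}A_l,\qquad C_{jl}=s_j\frac{E_j^TH'E_l}{k_j-k_l}.
\end{equation}
No approximation has been made so far. The size of the couplings is governed by
\begin{equation}
\delta\coloneqq\frac{\epsilon\omega}{|p|^{3/2}},\qquad W\coloneqq\Bigl|\frac{p'}p\Bigr|+|q'|+|pr'|.
\end{equation}

\begin{lemma}\label{lem:modes}
For small $\delta$ there are two fast roots and two real slow roots,
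\begin{equation}
k_\pm=\pm\frac{\sqrt{\sigma p}}{\epsilon}\bigl(1+O(\delta)\bigr),\qquad
k_{u,d}=\frac\omega p\bigl(-q\pm gZ+O(\delta^2)\bigr).
\end{equation}
The fast roots are real if $\sigma p>0$ and complex conjugate otherwise. One may take $s_\pm=\pm\sigma$, $s_u=-1$, $s_d=1$, with $E_j$ real for real $k_j$, and then
\begin{equation}\label{coupl}
C_{+-},\,C_{-+}=\frac{p'}{4p}+O(\delta W),\qquad C_{ud},\,C_{du}=\frac{Z'}{2Z}+O(\delta^2W).
\end{equation}
All other couplings are $O(\delta^{1/2}W)$. The constants depend only on upper bounds for $|q|$, $|pr|$, $|b_1p|$, $|b_2p|$ and on lower bounds for $g$ and $Z$.
\end{lemma}

The proof is in Appendix~\ref{app:modes}. The modes $u$ and $d$ are the modes $+s$ and $-s$ of~\cite{bcv}. For $x<0$, $u$ is the Hawking partner. We call $\sigma x>0$ the oscillatory side and $\sigma x<0$ the evanescent side. On the latter, one fast mode decays away from the TP and the other grows, and we denote the amplitude of the growing one by $A_{gr}$.

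\subsection{The Hawking mode}
We shall use Levinson's theorem~\cite{eastham} in the following form. Suppose that on a half-line $R\in L^1$ and no $\operatorname{Im}(k_j-k_l)$ changes sign. Then $B'=(\operatorname{diag}(ik_j)+R)B$ has a basis of solutions $(\mathbf 1_j+o(1))\exp(i\int k_j)$, where $\mathbf 1_j$ are the unit vectors.

By (A) and (B), this applies to~\eqref{modes} at both infinities when $\epsilon\omega$ is small. So the solutions which are bounded on the evanescent side form a three-dimensional space. Their fast amplitudes tend to zero there, and all the $|A_j|$ have limits at $\pm\infty$.

A \emph{Hawking mode} is a nonzero solution with bounded amplitudes such that $A_u,A_d\to0$ as $x\to-\infty$. One exists, by counting dimensions. On the oscillatory side $J=|A_u|^2-|A_d|^2-\sigma(|A_+|^2-|A_-|^2)$, so a Hawking mode satisfies
\begin{equation}\label{flux}
|A_u|^2=|A_+|^2-|A_-|^2+|A_d|^2 .
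\end{equation}
Here $A_{u,d}$ are taken at $x=+\infty$ and $A_\pm$ at $x=\sigma\infty$. The three modes on the right hand side are incoming, and $k_-$ has negative norm. By the standard quantization~\cite{cj,macher}, the occupation number of the outgoing mode in the incoming vacuum is
\begin{equation}\label{number}
N_\epsilon(\omega)=|A_-|^2/|A_u|^2 .
\end{equation}

\subsection{The reduced equation}
For $\epsilon=0$ only the slow modes remain, and the error terms in Lemma~\ref{lem:modes} vanish. After removing the phases, the equations for $x>0$ read
\begin{equation}\label{reduced}
\hat a_u'=\frac{Z'}{2Z}e^{-i\vartheta}\hat a_d,\qquad \hat a_d'=\frac{Z'}{2Z}e^{i\vartheta}\hat a_u,\qquad \vartheta=2\omega\int_1^x\frac{gZ}{p}\,dx .
\end{equation}
Since $Z'\in L^1$, there is a unique solution with $\hat a_u(0)=1$, $\hat a_d(0)=0$. It satisfies $|\hat a_u|^2-|\hat a_d|^2=1$, and the grey-body factor is $\cG(\omega)\coloneqq|\hat a_u(\infty)|^{-2}$. For $\omega=0$ one has $\hat a_u=\cosh\bigl(\frac12\log(Z/Z(0))\bigr)$, so that
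\begin{equation}\label{fresnel}
\cG(0)=\frac{4Z(0)Z(\infty)}{(Z(0)+Z(\infty))^2}.
\end{equation}
This has the form known for non-dispersive condensates~\cite{abfp}.

\section{Approximation near the turning point}

\subsection{Stretching}
The stretching adapted to~\eqref{tp} is
\begin{equation}\label{scale}
\ell\coloneqq\epsilon^{2/(m+2)},\qquad x=\ell z,\qquad \omega=\ell^{m-1}\Omega,\qquad Y=\operatorname{diag}(1,\ell^{-1},\ell^m,\ell^{m-1})\,\tilde Y .
\end{equation}
Then $\tilde Y(z)$ again solves~\eqref{master}, with the replacement
\[
(\epsilon,\omega,p,q,r,b_1,b_2)\mapsto(1,\Omega,\ell^{-m}p,q,\ell^mr,\ell^mb_1,\ell^mb_2).
\]
The parameter $\delta$ is unchanged, and all amplitudes are multiplied by a common factor. As $\epsilon\to0$ the new coefficients converge, locally uniformly in $z$, to
\begin{equation}\label{nh}
(1,\Omega,P,q_0,0,0,0),\qquad P(z)\coloneqq\pm a_\pm|z|^m\quad\text{for }\pm z\ge0 .
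\end{equation}
We call this the near-horizon system. Lemma~\ref{lem:modes} applies to it for large $|z|$, with $Z=|q_0|$ and $W=m/|z|$.

The coupling $p'/4p$ is not integrable at the TP. The next lemma removes it, uniformly from the scale $\ell$ to infinity. Let $M$ be the matrix of~\eqref{modes} in which only the terms $ik_j$ and $Z'/2Z$ are kept.

\begin{lemma}\label{lem:prop}
Let $\Omega$ vary in a compact subset of $(0,\infty)$. For each small $\eta>0$ there is $L_0$ such that the following holds for $L\ge L_0$ and all sufficiently small $\epsilon$, depending on $\eta$ and $L$. On each half-line $|x|\ge L\ell$, a substitution $A=(1+S)B$ gives
\begin{equation}\label{normal}
B'=(M+R)B,\qquad \int|R|\,dx\le\eta .
\end{equation}
The matrix $S$ acts only on the fast amplitudes, $|S|\le\eta$, and $S\to0$ at infinity. The same is true of the near-horizon system for $|z|\ge L$.

Consider a solution with bounded amplitudes on such a half-line, and let $\|A\|$ be the norm of its amplitudes at the end point. Then, with constants independent of $\eta,L,\epsilon$:
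\begin{itemize}
\item[(i)] on the oscillatory side, $|A_\pm|$ change by $O(\eta\|A\|)$;
\item[(ii)] on the evanescent side, $A_{gr}=O(\eta\|A\|)$ at the end point;
\item[(iii)] on both sides, $(A_u,A_d)$ differs by $O(\eta\|A\|)$ from the solution of $B'=MB$ with the same slow amplitudes at the end point.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:prop}. In particular, Levinson's theorem applies to the near-horizon system. Its Hawking modes are defined as before and obey~\eqref{flux}.

\subsection{The near-horizon equation}
For~\eqref{nh} one has $k_d=0$, with the constant eigenvector $(1,0,0,-\Omega q_0)^T$. Hence $A_d$ is a fixed multiple of $y_3-\Omega q_0y_0$, which by~\eqref{master} is constant on the whole line. For a Hawking mode this constant is zero. Then $\varphi=y_0$ satisfies
\begin{equation}\label{kdv}
\sigma\varphi'''+P\varphi'=i\Lambda\varphi,\qquad \Lambda\coloneqq2|q_0|\Omega .
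\end{equation}
The eigenvectors of Appendix~\ref{app:modes} give, on the oscillatory side and for $j=0,1,2$,
\begin{equation}\label{expand}
D^j\varphi=\frac{k_u^j}{\sqrt\Lambda}A_u+\frac{k_+^{j-1}A_++k_-^{j-1}A_-}{\sqrt2\,|P|^{1/4}},\qquad k_u=\frac\Lambda P\bigl(1+O(\delta^2)\bigr),
\end{equation}
up to a factor $1+O(\delta)$ in each term.

\begin{proposition}\label{prop:nh}
For every $\Lambda>0$ the near-horizon Hawking mode is unique up to a factor, and its amplitude $|A_u|$ at $+\infty$ is not zero. Thus $\cN(\Lambda)\coloneqq|A_-|^2/|A_u|^2$ is finite. The function $\cN$ for $\sigma=-1$ is obtained from the one for $\sigma=+1$ by exchanging $a_+$ and $a_-$.
\end{proposition}

\begin{proof}
Let $\sigma=+1$. By Levinson's theorem the Hawking mode is the solution of~\eqref{kdv} which decays exponentially as $z\to-\infty$. This solution is unique up to a factor. From~\eqref{kdv},
\[
F\coloneqq\operatorname{Re}(\bar\varphi\varphi'')-\tfrac12|\varphi'|^2+\tfrac12P|\varphi|^2\quad\text{satisfies}\quad F'=\tfrac12P'|\varphi|^2 .
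\]
As $F(-\infty)=0$ and $P'>0$, the function $F$ is positive and increasing. Suppose that $A_u\to0$ at $+\infty$. Then~\eqref{modes} gives $A_u=O\bigl(\int_z^\infty\delta^{1/2}W\bigr)=O(P^{-3/4})$. By~\eqref{expand} we get $\varphi^{(j)}=O(P^{j/2-3/4})$, and so $F=O(P^{-1/2})\to0$. This is a contradiction.

Now let $\sigma=-1$. The reflection $z\mapsto-z$ turns~\eqref{kdv} into the equation with $\sigma=+1$ and with $a_\pm$ exchanged. It also exchanges the two fast modes. Let $\alpha,\beta$ be the limits of $|A_+|,|A_-|$ for the decaying solution of the reflected equation. By the first part and~\eqref{flux}, $\alpha>\beta$.

The reflected Hawking mode has bounded amplitudes $\tilde A_j$, with $\tilde A_u(+\infty)=0$. The bounded solutions of~\eqref{kdv} form a two-dimensional space, and the decaying one violates this last condition. So the mode is unique, and $|\tilde A_u(-\infty)|\ne0$. Conservation of its current gives $|\tilde A_u(-\infty)|^2=|\tilde A_-|^2-|\tilde A_+|^2$. Conservation of its mixed current with the decaying solution gives $\alpha|\tilde A_+|=\beta|\tilde A_-|$. Therefore
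\[
\cN=\frac{|\tilde A_+|^2}{|\tilde A_u(-\infty)|^2}=\frac{\beta^2}{\alpha^2-\beta^2},
\]
which is the subluminal value for the exchanged constants.
\end{proof}

\section{Matching: complete solutions}

\begin{theorem}\label{th:main}
Assume \textup{(A)} and \textup{(B)}, and let $\omega=\epsilon^{2(m-1)/(m+2)}\,\Omega$, with $\Omega$ in a compact subset of $(0,\infty)$. For small $\epsilon$ the Hawking mode of~\eqref{master} is unique up to a factor. As $\epsilon\to0$, uniformly in $\Omega$,
\begin{equation}\label{main}
N_\epsilon(\omega)\to\cG_*\,\cN(\Lambda),\qquad
\frac{|A_-|^2}{|A_+|^2}\to\frac{\cN(\Lambda)}{1+\cN(\Lambda)},\qquad
\frac{|A_d|^2}{|A_u|^2}\to1-\cG_* .
\end{equation}
Here $\cG_*=\cG(\Omega)$ if $m=1$, $\cG_*=\cG(0)$ if $m>1$, and $\cG_*=1$ if $m<1$.
\end{theorem}

\begin{proof}
Take any sequences $\epsilon_n\to0$ and $\Omega_n\to\Omega>0$, and any Hawking modes normalized by $|\tilde Y_n(0)|=1$. It suffices to prove~\eqref{main} along a subsequence. Choose one for which $\tilde Y_n(0)$ converges. Then $\tilde Y_n$ converges locally uniformly to a nonzero solution $Y^0$ of the near-horizon system. For each large $L$, the rescaled amplitudes at $z=\pm L$ converge to the amplitudes $A^0$ of $Y^0$.

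\emph{The limit is the near-horizon Hawking mode.} The slow block of $B'=MB$ has a propagator $U$ with $|U|,|U^{-1}|\le\exp\int|Z'/2Z|$. So (iii) and the boundary condition at $-\infty$ give $|A_u|+|A_d|=O(\eta\|A\|)$ at $z=-L$. We pass to the limit in this estimate and in (ii). Since $\eta$ is arbitrary,
\begin{equation}\label{cone}
|A^0_u|+|A^0_d|=o(|A^0|)\quad(z\to-\infty),\qquad A^0_{gr}=o(|A^0|)\quad(z\to-\sigma\infty).
\end{equation}
By Levinson's theorem, the growing amplitude dominates in any solution with unbounded amplitudes. Hence the second relation shows that $A^0$ is bounded. The first one then shows that $Y^0$ is the mode of Proposition~\ref{prop:nh}. In particular $A_d^0\equiv0$.

\emph{Propagation to infinity.} We apply (i) and (iii), let $n\to\infty$, and then let $\eta\to0$ and $L\to\infty$. The asymptotic values of $|A_\pm|$ tend to those of $|A^0_\pm|$. The asymptotic values of $|A_u|$ and $|A_d|$ are $|U_{uu}||A_u^0|+o(1)$ and $|U_{du}||A_u^0|+o(1)$, where $U$ now runs from $x=L\ell$ to $+\infty$. Moreover $|U_{uu}|^2-|U_{du}|^2=1$. So~\eqref{main} follows once we show that $|U_{uu}|^{-2}\to\cG_*$.

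\emph{The grey-body factor.} Up to phases, $U$ is the propagator of~\eqref{reduced} with $\vartheta$ replaced by $\vartheta_n$, where
\[
\vartheta_n'=k_u-k_d=\frac{2\omega}{p}\bigl(gZ+O(\delta^2)\bigr).
\]
Since $Z'\in L^1$, the complement of an interval $I=[x_0,1/x_0]$ contributes an error which is small with $x_0$, uniformly in $n$. On $I$ we have $\delta\to0$ uniformly, because $\epsilon\omega=\Omega_n\ell^{3m/2}$.

If $m\ge1$, then $\omega$ tends to $\Omega$ or to $0$. Up to a constant, $\vartheta_n$ converges uniformly on $I$, and the claim follows.

If $m<1$, then $\omega\to\infty$, and $\vartheta_n'/\omega$ converges uniformly to the positive continuous function $2gZ/p$. We approximate $Z'/Z$ in $L^1(I)$ by $2gZ/p$ times a step function. This shows that $\int_{x_0}^x(Z'/Z)e^{i\vartheta_n}\to0$ uniformly on $I$. One integration by parts in the equation for $\hat a_d$ then gives $U_{du}\to0$.

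Finally, we have shown that for small $\epsilon$ every Hawking mode has $|A_u|\ne0$ at $+\infty$. Two independent modes would have a combination violating this, so the mode is unique.
\end{proof}

The identity $A_d^0\equiv0$ settles the coefficient $h$ of~\cite{bcv}: the constant solution is absent from the limiting mode near the horizon.

For $|x|\le\ell$ the proof uses only the uniform convergence of the rescaled coefficients. The theorem therefore remains true if $p$ is changed there by $o(\ell^m)$. For instance, a corner may be rounded off on any scale much shorter than $\ell$.

\section{Thermality}

\subsection{A horizon with two surface gravities}
Let $m=1$ and $\sigma=+1$, so that $\Omega=\omega$. We put
\begin{equation}
\theta_\pm\coloneqq\frac{\Lambda}{3a_\pm}=\frac{\omega}{3\kappa_\pm},\qquad \zeta_j^\pm\coloneqq\frac j3-i\theta_\pm .
\end{equation}
On each half-line, with the corresponding values of $a$, $\theta$ and $\zeta_j$, equation~\eqref{kdv} is solved by the Laplace integrals
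\begin{equation}
w(z)=\int_C t^{-1-3i\theta}\exp\Bigl(zt+\frac{t^3}{3a}\Bigr)dt .
\end{equation}
The cut lies on the negative axis, and $C$ runs from $\infty e^{i\phi_1}$ to $\infty e^{i\phi_2}$, with $\phi_{1,2}\in\{\pm\pi/3,\pm\pi\}$. Collapsing $C$ onto the two rays, we find
\begin{equation}\label{origin}
w^{(j)}(0)=M_j\bigl(e^{3i\phi_2\zeta_j}-e^{3i\phi_1\zeta_j}\bigr),\qquad M_j\coloneqq\tfrac13(3a)^{\zeta_j}\Gamma(\zeta_j).
\end{equation}
For $j=0$ this follows by analytic continuation in $\theta$.

For $z\le0$ the decaying solution has $(\phi_1,\phi_2)=(-\pi/3,\pi/3)$. By~\eqref{origin} and the reflection formula for $\Gamma$, its data at the TP are
\begin{equation}\label{data}
\varphi^{(j)}(0)=\frac{2\pi i}{3}\,\frac{(3a_-)^{\zeta_j^-}}{\Gamma(1-\zeta_j^-)},\qquad j=0,1,2 .
\end{equation}

For $z\ge0$ we use the solutions $w_\pm$, with $(\phi_1,\phi_2)=(\pm\pi,\pm\pi/3)$, and $w_{cut}$, with $(\phi_1,\phi_2)=(-\pi,\pi)$. Their behaviour as $z\to+\infty$ is known~\cite{corley,bcv}. The solution $w_\pm$ is given by the single saddle point $t=\pm i\sqrt{a_+z}$, where $|t^{-3i\theta_+}|=e^{\pm3\pi\theta_+/2}$. The solution $w_{cut}$ is asymptotic to a multiple of $z^{3i\theta_+}$. These expansions can be differentiated, since a derivative only inserts a factor $t$. Comparing with~\eqref{expand}, we see that $w_{cut}$ has no fast amplitude at infinity. The only fast amplitude of $w_\pm$ is $A_\pm$, and its modulus is $e^{\pm3\pi\theta_+/2}$ times a common constant.

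We write $\varphi=c_+w_++c_-w_-+c_0w_{cut}$. Continuity of $\varphi,\varphi',\varphi''$ and~\eqref{origin} give
\[
\frac{\varphi^{(j)}(0)}{M_j^+}=c_+e^{\pi\theta_+}e^{i\pi j/3}+c_-e^{-\pi\theta_+}e^{-i\pi j/3}+c\,(-1)^j,\qquad j=0,1,2,
\]
where $c$ does not depend on $j$. The three vectors $(e^{i\pi j/3})$, $(e^{-i\pi j/3})$, $((-1)^j)$ are orthogonal in $\mathbb C^3$. Hence, by~\eqref{data}, $c_\pm$ equals $e^{\mp\pi\theta_+}\Sigma_\pm$ times a common factor, where
\begin{equation}\label{sigma}
\Sigma_\pm\coloneqq\sum_{j=0}^2\frac{e^{\mp i\pi j/3}\,(\kappa_-/\kappa_+)^{j/3}}{\Gamma\bigl(\frac j3-\frac{i\omega}{3\kappa_+}\bigr)\,\Gamma\bigl(1-\frac j3+\frac{i\omega}{3\kappa_-}\bigr)} .
\end{equation}
It follows that $|A_-/A_+|=e^{-3\pi\theta_+}|c_-/c_+|=e^{-\pi\theta_+}|\Sigma_-/\Sigma_+|$.

\begin{theorem}\label{th:corner}
For $m=1$ and subluminal dispersion,
\begin{equation}\label{corner}
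\frac{\cN}{1+\cN}=e^{-2\pi\omega/(3\kappa_+)}\left|\frac{\Sigma_-}{\Sigma_+}\right|^2 .
\end{equation}
If $\kappa_+=\kappa_-=\kappa$, then $\cN=(e^{2\pi\omega/\kappa}-1)^{-1}$. If $\kappa_+\neq\kappa_-$, then
\begin{equation}\label{tail}
\cN=\Bigl(\frac{\kappa_+-\kappa_-}{9\omega}\Bigr)^2e^{-2\pi\omega/(3\kappa_+)}\bigl(1+O(\omega^{-1})\bigr),\qquad\omega\to\infty .
\end{equation}
Thus $\cN$ is a Planck distribution if and only if $\kappa_+=\kappa_-$. For superluminal dispersion, $\kappa_+$ and $\kappa_-$ are exchanged.
\end{theorem}

\begin{proof}
Formula~\eqref{corner} was derived above, and the last statement follows from Proposition~\ref{prop:nh}. By the reflection formula,
\[
\pi\Sigma_\pm=\sum_{j=0}^2e^{\mp i\pi j/3}\sin(\pi\zeta_j^-)\,\rho_j,\qquad
\rho_j\coloneqq\Bigl(\frac{\theta_+}{\theta_-}\Bigr)^{j/3}\frac{\Gamma(\zeta_j^-)}{\Gamma(\zeta_j^+)} .
\]
If $\kappa_+=\kappa_-$, then $\rho_j=1$ and $\Sigma_\pm=\pm3e^{\pm\pi\theta}/(2\pi i)$. So~\eqref{corner} equals $e^{-6\pi\theta}=e^{-2\pi\omega/\kappa}$.

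In general, Stirling's series gives, for $j=1,2$,
\[
\frac{\Gamma(j/3-i\theta)}{\Gamma(-i\theta)}=(-i\theta)^{j/3}\Bigl(1-\frac i{9\theta}+O(\theta^{-2})\Bigr).
\]
Hence $\rho_j/\rho_0=1-i(\kappa_--\kappa_+)/(3\omega)+O(\omega^{-2})$. Also $2i\sin(\pi\zeta_j^-)=e^{\pi\theta_-}e^{i\pi j/3}$, up to an exponentially small relative error. Since $e^{2\pi i/3}+e^{4\pi i/3}=-1$, we obtain
\[
\frac{\Sigma_-}{\Sigma_+}=\frac{i(\kappa_--\kappa_+)}{9\omega}+O(\omega^{-2}),
\]
which gives~\eqref{tail}. The factor $\omega^{-2}$ excludes a Planck law at any temperature.
\end{proof}

The exponent in~\eqref{tail} corresponds to the temperature $3\kappa_+/2\pi$. In a superluminal medium the tail has the temperature $3\kappa_-/2\pi$, which is fixed by the interior of the black hole.

\subsection{Turning points of any order}
We now return to general $m$, and set
\begin{equation}
\nu\coloneqq\frac1{m+2},\qquad\varrho\coloneqq\Bigl(\frac{a_-}{a_+}\Bigr)^\nu,\qquad Q\coloneqq1+2\varrho\cos\pi\nu+\varrho^2 .
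\end{equation}

\begin{theorem}\label{th:low}
For every $m>0$ one has $\cN\sim T_0/\omega$ as $\Omega\to0$. For subluminal dispersion,
\begin{equation}\label{temp}
T_0=\frac{\nu^{6\nu-3}\,\Gamma(1-\nu)^2}{4\pi|q_0|\,\Gamma(2\nu)^2}\;
\frac{a_+^{3\nu}a_-^{2\nu}}{a_+^{2\nu}+2(a_+a_-)^\nu\cos\pi\nu+a_-^{2\nu}}\;\epsilon^{2(m-1)\nu}.
\end{equation}
For superluminal dispersion this value is multiplied by $(a_-/a_+)^\nu$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nh} it is enough to consider $\sigma=+1$.

\emph{Continuity at $\Lambda=0$.} In~\eqref{modes}, with $A_d=0$, we use $\hat A_u\coloneqq A_u/\sqrt\Lambda$ in place of $A_u$. The three eigenvectors of~\eqref{kdv} are proportional to $(1,k,k^2)$. For $|z|\ge L$ they are smooth and independent down to $\Lambda=0$, so the equations for $(A_+,A_-,\hat A_u)$ extend continuously to $\Lambda=0$. By Lemma~\ref{lem:modes}, the couplings between $\hat A_u$ and $A_\pm$ are $O(|P|^{-3/4}W)$. The remainder in~\eqref{normal} thus has an integrable majorant which is independent of $\Lambda\in[0,1]$.

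After its exponential factor is removed, the decaying solution obeys a Volterra equation from $-\infty$, with kernel bounded by this majorant. It is therefore continuous in $\Lambda\in[0,1]$, by dominated convergence. The values of $|A_\pm|$ and $|\hat A_u|$ at $+\infty$ are also continuous, being uniform limits.

At $\Lambda=0$ we have $\varphi=\int_{-\infty}^zf$, where $f$ is the solution of $f''+Pf=0$ which decays at $-\infty$. Let $f$ oscillate with amplitude $\mathcal AP^{-1/4}$ as $z\to+\infty$. Then~\eqref{expand} gives $|A_\pm|^2\to\mathcal A^2/2$ and $|\hat A_u|\to|\int_{\mathbb R}f|$. Provided that this integral is not zero,
\begin{equation}\label{cw}
\lim_{\Lambda\to0}\Lambda\,\cN(\Lambda)=\frac{\mathcal A^2}{2\bigl(\int_{\mathbb R}f\bigr)^2}.
\end{equation}
This is the counterpart, for unbounded $P$, of the low frequency formula of~\cite{cw-kdv}.

\emph{Evaluation.} Put $\mu_\pm\coloneqq(\nu^2a_\pm)^\nu$, so that $\varrho=\mu_-/\mu_+$. For $\pm z>0$ put $y=\mu_\pm|z|$ and $t=2y^{1/(2\nu)}$. In terms of Bessel functions,
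\[
f=\frac{2\sqrt y}{\Gamma(\nu)}K_\nu(t)\quad(z<0),\qquad
f=\Gamma(1-\nu)\sqrt y\,\bigl[J_{-\nu}(t)+\varrho J_\nu(t)\bigr]\quad(z>0).
\]
Indeed, both expressions solve the equation, and both give $f(0)=1$ and $f'(0)=\mu_-\Gamma(1-\nu)/\Gamma(1+\nu)$. From $J_{\pm\nu}(t)\sim\sqrt{2/(\pi t)}\cos(t\mp\pi\nu/2-\pi/4)$ and $\sqrt P=\mu_+t/(2\nu y)$ we get
\[
\mathcal A^2=\frac{\Gamma(1-\nu)^2\mu_+Q}{\pi\nu}.
\]
Next, $\sqrt y\,dy=\nu(t/2)^{3\nu-1}dt$. Since $3\nu<3/2$, the standard integrals~\cite[\S\S13.21, 13.24]{watson} give
\[
\int_0^\infty\Bigl(\frac t2\Bigr)^{3\nu-1}K_\nu\,dt=\frac{\Gamma(\nu)\Gamma(2\nu)}2,\qquad
\int_0^\infty\Bigl(\frac t2\Bigr)^{3\nu-1}J_{\pm\nu}\,dt=\frac{\Gamma\bigl(\frac{3\nu\pm\nu}2\bigr)}{\Gamma\bigl(1-\frac{3\nu\mp\nu}2\bigr)} .
\]
Using the reflection formula, we obtain
\[
\int_{\mathbb R}f=\nu\Gamma(2\nu)\Bigl(\frac1{\mu_-}+\frac{2\cos\pi\nu+\varrho}{\mu_+}\Bigr)=\frac{\nu\Gamma(2\nu)Q}{\mu_-}>0 .
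\]
The limit~\eqref{cw} is thus $\Gamma(1-\nu)^2\mu_+\mu_-^2/\bigl(2\pi\nu^3\Gamma(2\nu)^2Q\bigr)$. With $\Lambda=2|q_0|\omega\ell^{1-m}$ this is~\eqref{temp}.
\end{proof}

For $m=1$ the dispersive length drops out, and in the subluminal case
\begin{equation}\label{temp1}
T_0=\frac3{2\pi}\,\frac{\kappa_+\kappa_-^{2/3}}{\kappa_+^{2/3}+(\kappa_+\kappa_-)^{1/3}+\kappa_-^{2/3}} .
\end{equation}
The same value is obtained by expanding~\eqref{corner} at small $\omega$, which checks the two calculations against each other. For a weak corner, $2\pi T_0\simeq(2\kappa_++\kappa_-)/3$, and the weights are reversed in the superluminal case. The oscillatory side always has the larger weight. This agrees with the displacement of the broadened horizon observed numerically in~\cite{fp}.

\section{The Corley model}

The fluid equation
\[
(\partial_t+\partial_xv)(\partial_t+v\partial_x)\phi=\partial_x(c^2\partial_x\phi)+\sigma k_0^{-2}\partial_x^4\phi
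\]
gives~\eqref{orso} with
\begin{equation}
p=c^2-v^2,\qquad q=v<0,\qquad r=1,\qquad \epsilon=1/k_0 .
\end{equation}
Hence $Z=c$, and for $m=1$ one has $\kappa_\pm=(c+v)'(0^\pm)$. The model of Corley and Jacobson~\cite{cj,corley} is the case $c=1$. There $\cG\equiv1$, and $N_\epsilon$ converges to $\cN$ itself.

As an example with zero surface gravity, take $c=1$ and a smooth flow with $v=-1+v_3x^3+O(x^4)$, $v_3>0$. Then $m=3$ and $a_\pm=2v_3$. For both signs of the dispersion,
\begin{equation}
T_0=\frac{5^{9/5}\,\Gamma(4/5)^2}{16\pi\cos^2(\pi/10)\,\Gamma(2/5)^2}\,(2v_3)^{3/5}\,k_0^{-4/5}.
\end{equation}

\section{The dielectric case}\label{sec:die}

We take the $\phi$--$\psi$ model as in~\cite{bcv}, with unit speed of light, unit coupling and $\chi\omega_0^2=\epsilon^{-2}$ constant:
\begin{equation}
\Box\phi-v^\mu\partial_\mu\psi=0,\qquad\Bigl(\epsilon^2(v^\mu\partial_\mu)^2+\frac1\chi\Bigr)\psi+v^\mu\partial_\mu\phi=0 .
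\end{equation}
In the frame of the perturbation $\chi=\chi(x)$ and $v^\mu\partial_\mu=\gamma(\partial_t-V\partial_x)$, with $0<V<1$ and $\gamma=(1-V^2)^{-1/2}$. We put $\phi=-i\gamma V\varphi$ and $1+p\coloneqq1/(\chi\gamma^2V^2)$. The stationary equations become
\[
(D^2-\omega^2)\varphi=\Bigl(D+\frac\omega V\Bigr)\psi,\qquad
\Bigl(1+p-\epsilon^2\Bigl(D+\frac\omega V\Bigr)^2\Bigr)\psi=\Bigl(D+\frac\omega V\Bigr)\varphi .
\]
For $Y=\bigl(\varphi,\ \psi,\ \epsilon^2(D+\omega/V)\psi,\ \psi-D\varphi\bigr)^T$ they are exactly~\eqref{master}, with
\begin{equation}
\sigma=1,\qquad q=b_1=-1/V,\qquad r=b_2=1 .
\end{equation}
In terms of the refractive index $n=\sqrt{1+\chi}$,
\begin{equation}
p=\frac{1-n^2V^2}{\chi V^2},\qquad Z=n,\qquad\vartheta'=\frac{2\omega n}{\gamma^2(1-n^2V^2)} .
\end{equation}
Assumption (A) holds if $\chi$ is absolutely continuous, $\chi'\in L^1$ and $\inf\chi>0$. The TP is at $n=1/V$, and for $m=1$ one has $\kappa_\pm=\gamma^2V^2|n'(0^\pm)|$. Under (B), all the previous theorems apply.

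The impedance is the refractive index, which is not constant. By~\eqref{fresnel},
\begin{equation}
\cG(0)=\frac{4Vn(\infty)}{(1+Vn(\infty))^2}<1 .
\end{equation}
On the other hand, the argument used for $m<1$ in Theorem~\ref{th:main} shows that $\cG(\omega)\to1$ as $\omega\to\infty$. The eikonal value of~\cite{bcv}, whose authors warned that it might be too crude, is therefore the high frequency limit of the actual grey-body factor. A contribution of the fourth mode to the grey-body factor had been found for a special profile in~\cite{linder}.

\section{Conclusions}

We have proved that the weak dispersion limit of the master equation separates into a near-horizon process and a scattering on the impedance, for a turning point of any order. The near-horizon process is the same for fluids and dielectrics. It is labelled by the order $m$, by the constants $a_\pm$ and by the sign of the dispersion. Among these horizons, the Hawking law with a temperature independent of $\epsilon$ is obtained for $m=1$ and $\kappa_+=\kappa_-$, where no analyticity is needed. A jump in the flow gradient leaves a finite imprint of the microscopic physics, given by~\eqref{corner}. For $m\ne1$ the frequency scale itself is set by dispersion, and~\eqref{temp} replaces the surface gravity.

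Some questions remain open. We have given no rate of convergence in~\eqref{main}. For $m\ne1$ we have evaluated $\cN$ only at low frequency. Formulas~\eqref{tail} and~\eqref{temp} describe the limiting spectrum, that is, the limit $\epsilon\to0$ is taken first.

\appendix

\section{Estimates for the modes}\label{app:modes}

We prove Lemma~\ref{lem:modes}. The equation $(H-k\cJ)e=0$ reads
\begin{equation}\label{eig}
\begin{aligned}
ke_3&=-\omega^2re_0+\omega qe_1, & (k-\omega b_1)e_2&=\omega qe_0+pe_1+e_3,\\
ke_0&=e_1-b_2e_3, & e_2&=\sigma\epsilon^2(k-\omega b_1)e_1 .
\end{aligned}
\end{equation}
We normalize by $E_j=e/\sqrt{s_je^T\cJ e}$. For two vectors $e,\tilde e$ one has
\begin{equation}\label{numer}
e^TH'\tilde e=p'e_1\tilde e_1+\omega q'(e_0\tilde e_1+e_1\tilde e_0)-\omega^2r'e_0\tilde e_0 .
\end{equation}

\emph{Slow modes.} Put $k=\omega y/p$, $e_0=1$, $e_1=\omega f_1/p$, $e_3=\omega f_3$. With $\tau=\sigma\epsilon^2\omega^2/p^3=\pm\delta^2$, the system~\eqref{eig} becomes
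\[
f_1=y+b_2pf_3,\qquad q+f_1+f_3=\tau(y-b_1p)^2f_1,\qquad qf_1-pr=yf_3 .
\]
For $\tau=0$, elimination of $y$ and $f_3$ gives $g(f_1+q)^2=q^2+pr$, whose roots are simple. By the implicit function theorem there are two real solutions
\[
f_1=-q\pm Z,\qquad f_3=\mp Z,\qquad y=-q\pm gZ,
\]
up to $O(\delta^2)$. They satisfy $e^T\cJ e=2\omega\bigl(f_3+\tau(y-b_1p)f_1^2\bigr)=\mp2\omega Z\,(1+O(\delta^2))$.

For this pair,~\eqref{numer} equals
\[
\frac{\omega^2}p\Bigl[\frac{p'}p(q^2-Z^2)-2qq'-pr'+O(\delta^2W)\Bigr]=\frac{\omega^2}p\bigl[-g\,(Z^2)'+O(\delta^2W)\bigr].
\]
Here we used $q^2-Z^2=p(b_2q^2-r)/g$ and the derivative of $gZ^2=q^2+pr$. We divide by $k_u-k_d\simeq2\omega gZ/p$ and by the normalization $2\omega Z$. This gives the second formula in~\eqref{coupl}.

\emph{Fast modes.} Put $e_1=1$ and $k=\xi k_*$, with $k_*\coloneqq\sqrt{\sigma p}/\epsilon$ and $\xi$ near $\pm1$. Then $\omega/k=O(\delta|p|)$, and~\eqref{eig} gives
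\[
e_0=\frac{k-b_2\omega q}{k^2-b_2\omega^2r}=\frac{1+O(\delta)}k,\qquad
e_3=\frac{\omega qk-\omega^2r}{k^2-b_2\omega^2r}=O(\delta|p|),\qquad
e_2=\sigma\epsilon^2k\,(1+O(\delta)).
\]
The remaining equation is $\xi^2=1+O(\delta)$. By Rouch\'e's theorem it has exactly one root near each of $\pm1$. As the problem is real, the roots $k_\pm$ are real for $\sigma p>0$ and conjugate otherwise. Furthermore $s_\pm e^T\cJ e=2\epsilon^2k_*(1+O(\delta))$, and we use the same branch of the square root for both modes.

For this pair,~\eqref{numer} is $p'+O(\delta|p|W)$. Dividing by $\pm2k_*\cdot2\epsilon^2k_*=\pm4\sigma p$ and multiplying by $s_\pm$, we get the first formula in~\eqref{coupl}.

For one fast and one slow mode,~\eqref{numer} is $O(\omega W)$. The denominator is of order $|k_*|\,(\epsilon^2|k_*|\omega)^{1/2}=\omega\delta^{-1/2}$. So the coupling is $O(\delta^{1/2}W)$.

\section{Propagation from the matching region}\label{app:prop}

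We prove Lemma~\ref{lem:prop}. By (A) and (B), for $|x|\ge L\ell$ and $L\ell\le1$,
\[
\delta\le C\max\bigl(|z|^{-3m/2},\ell^{3m/2}\bigr),\qquad W\le\frac m{|x|}\mathbf 1_{|x|\le1}+W_1,
\]
with a fixed $W_1\in L^1(\mathbb R)$. Hence $\int\delta^{1/2}W\,dx\le CL^{-3m/4}$, which bounds all the error terms of Lemma~\ref{lem:modes}.

By (B) we can write $p'/4p=c_1+c_2$, with $\int|c_2|\le\eta/4$. Here $c_1$ is smooth for $x\ne0$, equals $m/4x$ near $x=0$, and vanishes for large $|x|$. We split the matrix of~\eqref{modes} as $M+C_1+C_2$, where $C_1$ has the entries $c_1$ in the positions $+-$ and $-+$. Then $\int|C_2|\le\eta/4+CL^{-3m/4}$.

We use a substitution of Harris--Lutz type~\cite{eastham}, whose only nonzero entries are
\[
S_{+-}=-S_{-+}=\frac{ic_1}{2k_*}.
\]
It gives~\eqref{normal} with
\[
R=(1+S)^{-1}\bigl\{[M,S]+C_1+C_1S+C_2(1+S)-S'\bigr\}.
\]
By construction $[M,S]+C_1=O(\delta|c_1|)$. Where $c_1=m/4x$ we have $S=O(|z|^{-1-m/2})$, and elsewhere $S=O(\epsilon)$, with a constant depending on $\eta$. Moreover $S'=O\bigl((|c_1'|+|c_1|W)/|k_*|\bigr)$. Therefore
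\[
\sup|S|+\int\bigl(|S'|+|c_1S|+\delta|c_1|\bigr)dx\le C\bigl(L^{-1-m/2}+L^{-3m/2}\bigr)+C_\eta\bigl(\epsilon+\ell^{3m/2}\bigr).
\]
Taking first $L$ large and then $\epsilon$ small, we obtain~\eqref{normal}. For the near-horizon system we take $c_1=m/4z$ and $c_2=0$.

It remains to prove (i)--(iii). Let $s$ be the distance from the end point, and write~\eqref{normal} in this variable. Let $U(s,s')$ be the block diagonal propagator of $M$. A bounded solution satisfies
\[
B_j(s)=\bigl(U(s,0)B(0)\bigr)_j+\int_0^s\bigl(U(s,s')R(s')B(s')\bigr)_j\,ds'
\]
for all components except the growing one. On the evanescent side, the growing one satisfies
\[
B_{gr}(s)=-\int_s^\infty U_{gr}(s,s')\bigl(R(s')B(s')\bigr)_{gr}\,ds' .
\]
All the entries of $U$ which appear here are bounded by $\exp\int|Z'/2Z|$. For small $\eta$ it follows that $\sup|B|\le C|B(0)|$, so every integral term is $O(\eta|B(0)|)$. Since $|S|\le\eta$, this proves (i), (ii) and (iii).

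\begin{thebibliography}{99}

\bibitem{brout} R. Brout, S. Massar, R. Parentani and Ph. Spindel, Phys. Rev. D {\bf 52}, 4559 (1995).

\bibitem{corley} S. Corley, Phys. Rev. D {\bf 57}, 6280 (1998).

\bibitem{unruh-s} W.G. Unruh and R. Sch\"utzhold, Phys. Rev. D {\bf 71}, 024028 (2005).

\bibitem{cpf} A. Coutant, R. Parentani and S. Finazzi, Phys. Rev. D {\bf 85}, 024021 (2012).

\bibitem{leonhardt} U. Leonhardt and S. Robertson, New J. Phys. {\bf 14}, 053003 (2012).

\bibitem{thick} A. Coutant and R. Parentani, Phys. Rev. D {\bf 90}, 121501 (2014).

\bibitem{linder} M.F. Linder, R. Sch\"utzhold and W.G. Unruh, Phys. Rev. D {\bf 93}, 104010 (2016).

\bibitem{delporro} F. Del Porro, S. Liberati and M. Schneider, arXiv:2604.24861 (2026).

\bibitem{bcv} F. Belgiorno, S.L. Cacciatori and A. Vigan\`o, Analogue Hawking Effect: a master equation, arXiv:2003.04236 (2020).

\bibitem{bct} F. Belgiorno, S.L. Cacciatori and S. Trevisan, Universe {\bf 10}, 412 (2024).

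\bibitem{sub} F. Belgiorno, S.L. Cacciatori and A. Vigan\`o, arXiv:2611.10006 (2026).

\bibitem{philbin} T.G. Philbin, Phys. Rev. D {\bf 94}, 064053 (2016).

\bibitem{tbc} S. Trevisan, F. Belgiorno and S.L. Cacciatori, arXiv:2406.04181 (2024).

\bibitem{fp} S. Finazzi and R. Parentani, Phys. Rev. D {\bf 83}, 084010 (2011).

\bibitem{cw-kdv} A. Coutant and S. Weinfurtner, Phys. Rev. D {\bf 97}, 025005 (2018).

\bibitem{cw-sub} A. Coutant and S. Weinfurtner, Phys. Rev. D {\bf 94}, 064026 (2016).

\bibitem{eastham} M.S.P. Eastham, {\it The Asymptotic Solution of Linear Differential Systems}. Clarendon Press, Oxford (1989), chapter 1.

\bibitem{cj} S. Corley and T. Jacobson, Phys. Rev. D {\bf 54}, 1568 (1996).

\bibitem{macher} J. Macher and R. Parentani, Phys. Rev. D {\bf 79}, 124008 (2009).

\bibitem{abfp} P.R. Anderson, R. Balbinot, A. Fabbri and R. Parentani, Phys. Rev. D {\bf 90}, 104044 (2014).

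\bibitem{watson} G.N. Watson, {\it A Treatise on the Theory of Bessel Functions}, second edition. Cambridge University Press, Cambridge (1944).

\end{thebibliography}
\end{document}
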